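# Korn's inequality, the divergence equation and John domains without the separation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Kauranen proved that the John condition, Korn's inequality and solvability of the divergence equation are equivalent on domains with the separation property. We remove this hypothesis for the divergence equation in the optimal range $p>n$. On every bounded domain, we show that the weakest form of Korn's inequality implies the strongest form and, for $p<n$, the Sobolev–Poincaré inequality. We extend the three-way equivalence to domains with separating sets of any dimension $s<n-1$, in the optimal range $p\le n-s$ for Korn's inequality, and to semialgebraic domains for $p\le2$. Finally, we show that Korn's inequality does not imply the Babuška–Aziz inequality in general.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain, $\rho(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$, and $x_0\in\Omega$ is fixed. We write $e(u)=\frac12(Du+Du^T)$. Matrices carry the Frobenius norm.

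The domain is *John* if every $x\in\Omega$ can be joined to $x_0$ by a curve $\gamma:[0,1]\to\Omega$ with $\operatorname{diam}\gamma[0,t]\le C\rho(\gamma(t))$ for all $t$. This is equivalent to the usual definition by arclength [MS, pp. 385–386].

For $1<p<\infty$ we consider three forms of Korn's inequality for $u\in W^{1,p}(\Omega,\mathbb R^n)$, where $Q\Subset\Omega$ is a fixed cube:
$$\inf_{A=-A^T}\|Du-A\|_p\le C\|e(u)\|_p,\tag{$K_p$}$$
$$\|Du\|_p\le C\big(\|e(u)\|_p+\|Du\|_{L^p(Q)}\big),\tag{$\widehat K_p$}$$
$$\|Du\|_p\le C\big(\|e(u)\|_p+\|u\|_p\big).\tag{$K^w_p$}$$
Condition $(DE_p)$ says that every $g\in L^p(\Omega)$ of mean zero equals $\operatorname{div}v$ for some $v\in W_0^{1,p}(\Omega,\mathbb R^n)$ with $\|Dv\|_p\le C\|g\|_p$. The case $p=2$ is the Babuška–Aziz inequality.

For $1\le p<\infty$ and $f\in W^{1,p}(\Omega)$ we also consider the improved Poincaré, Sobolev–Poincaré and Faber–Krahn inequalities:
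$$\|f-f_\Omega\|_p\le C\|\rho\nabla f\|_p,\tag{$P_p$}$$
$$\|f-f_\Omega\|_{np/(n-p)}\le C\|\nabla f\|_p\qquad(p<n),\tag{$SP_p$}$$
$$\|f\|_p\le C_\beta|\{f\ne0\}|^{1/n}\|\nabla f\|_p\quad\text{whenever }|\{f=0\}|\ge\beta>0.\tag{$FK_p$}$$

### Known results

John domains satisfy all $(DE_p)$ [ADM] and all $(P_p)$ ([HS]; see also [JKK, Theorem 2.1]). On any bounded domain, $(DE_p)$ implies $(K_{p'})$, where $p'=p/(p-1)$ [JK, Lemma 2.2].

The known converses assume the *separation property* of Buckley and Koskela. It requires that every $x$ can be joined to $x_0$ by a curve $\gamma$ such that, for each $t$ and $B=B(\gamma(t),C\rho(\gamma(t)))$, the sphere $\partial B$ separates $\gamma[0,t]\setminus B$ from $x_0$ in $\Omega$. Under this hypothesis, each of the following implies the John condition:

- $(SP_p)$, by Buckley and Koskela [BK];
- $(DE_p)$ with $p<n$, by Acosta, Durán and Muschietti [ADM];
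- $(P_p)$, or $(DE_p)$ with $p>n$, by Jiang, Kauranen and Koskela [JKK];
- $(K_p)$, $(\widehat K_p)$ or $(DE_p)$ for any one $p$, by the main theorem of Jiang and Kauranen [JK, Theorem 1.5].

To my knowledge these are the best available results. Recent characterizations of John domains, such as [HLLW], still assume separation. Without it, $(\widehat K_p)$ was known to imply the ordinary Poincaré inequality [JK2, Theorem 2.2]. Also, the duality argument of [ADM] derives $(SP_q)$, for a certain $q>1$, from $(DE_p)$ with $p<n$.

### New results

The first two theorems assume nothing about the bounded domain $\Omega$.

**Theorem A.** *The following are equivalent:*

1. *$\Omega$ is a John domain;*
2. *$(P_q)$ holds for some $q\in[1,\infty)$;*
3. *$(DE_p)$ holds for some $p\in(n,\infty)$;*
4. *$(DE_p)$ holds for all $p\in(1,\infty)$.*

*Any $p\in(1,n]$ may be used in (3) if Hardy's inequality $\|v/\rho\|_p\le C\|\nabla v\|_p$ holds on $W^{1,p}_0(\Omega)$. In general the range $p>n$ is optimal.*

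**Theorem B.** *Let $1<p<\infty$.*

1. *The inequalities $(K_p)$, $(\widehat K_p)$ and $(K_p^w)$ are equivalent.*
2. *They imply $(FK_p)$, compactness of $W^{1,p}(\Omega)\subset L^p(\Omega)$, and, if $p<n$, $(SP_p)$. They also imply $|\Omega\cap B(x,r)|\ge cr^n$ for $x\in\Omega$ and $r\le1$.*
3. *$(DE_p)$ implies $(SP_1)$, and $(FK_q)$ for all $q\in[1,\infty)$.*

Part (1) and [JK, Corollary 1.6] show that a finitely connected plane domain satisfies $(K_p^w)$ if and only if it is John. This settles the problem in [JK, §6.2], left open there even for simply connected domains.

Next we weaken the separation property. Call a closed set $S\subset\mathbb R^n$ *$(s,\delta,\kappa)$-thin* if
$$|\{x\in B(z,T):\operatorname{dist}(x,S)\le t\}|\le\kappa T^st^{n-s}\qquad(z\in\mathbb R^n,\ \delta\le t\le T).$$
Thus $S$ is at most $s$-dimensional above the scale $\delta$.

**Definition.** $\Omega$ has the *$s$-separation property* if there are $\kappa\ge1$ and a ball $B_0\subset\Omega$ such that every $x\in\Omega$ can be joined to $x_0$ by a curve $\gamma$ with the following property. For each $t$, put $\delta=\rho(\gamma(t))$ and $R=\operatorname{diam}\gamma[0,t]$. Then either $R\le\kappa\delta$, or there are an $(s,\delta,\kappa)$-thin set $S$ and a point $y\in\gamma[0,t]$ with $\operatorname{dist}(y,S)\ge R/\kappa$ whose component in $\Omega\setminus S$ misses $B_0$.

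To see the two ends of this scale, take $B_0=B(x_0,\rho(x_0)/2)$ and $\kappa$ large, so that $R>\kappa\delta$ forces $\delta$ to be small.

- The classical separation property implies $0$-separation. Take $S=\partial B$ and $y$ with $|y-\gamma(t)|\ge R/2$.
- Every bounded domain has $(n-1)$-separation. Take $y=\gamma(t)$ and $S=\partial B(y,\rho(x_0)/4)$.

Below, *definable* means definable in an o-minimal structure on the real field. Semialgebraic sets and bounded subanalytic sets are examples. Such domains need not have the classical separation property, as the flat cusps in [JK, §6.1] show.

**Theorem C.** *Suppose that $\Omega$ has the $s$-separation property for some $s\in[0,n-1)$, or that $\Omega$ is definable, in which case put $s=n-2$. The following are equivalent:*

1. *$\Omega$ is a John domain;*
2. *Korn's inequality, in any of the three forms, holds for some $p\in(1,n-s]$;*
3. *Korn's inequality holds for all $p\in(1,\infty)$;*
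4. *$(DE_p)$ holds for some $p\in(1,\infty)$;*
5. *$(DE_p)$ holds for all $p\in(1,\infty)$.*

For $s$-separation, both restrictions $s<n-1$ and $p\le n-s$ are optimal.

**Theorem D.** *For every $n\ge2$ and $s\in[0,n-1]$ there is a bounded non-John domain with the $s$-separation property on which $(K_p)$ holds exactly for $p>n-s$, while $(DE_p)$ fails for every $p\in(1,\infty)$.*

For $s=n-1$, Korn's inequality holds for all $p$ and $(DE_p)$ for none. So the question of Costabel and Dauge [CD], as stated in [JK, Question 1.2], has a negative answer on general domains, already in the plane. This also answers the question in [JK, §6.1].

The one part of [JK, Theorem 1.5] not contained in Theorem C is the implication from Korn to John for $p>n$. Theorem D shows that this part does not extend even to $0$-separation. We do not claim a geometric characterization of Korn's inequality among all bounded domains.

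## 2. Proof of Theorem A

For $x\in\Omega$, $r=\rho(x)$ and $0<\varepsilon<1$, let $U_\varepsilon(x)$ be the component containing $x$ of
$$B(x,r/\varepsilon)\cap\{\rho>\varepsilon r\}.$$

**Lemma 2.1.** *If $\Omega$ is not John, then for every $\varepsilon\in(0,1)$ there is $x\in\Omega$ with $\rho(x)<\varepsilon$ and $\rho<2\rho(x)$ on $U_\varepsilon(x)$.*

*Proof.* Suppose this fails for some $\varepsilon$. Any $x$ with $r=\rho(x)<\varepsilon$ can then be joined inside $U_\varepsilon(x)$ to a point where $\rho=2r$. Repeat until $\rho\ge\varepsilon$. On the piece starting at level $2^kr$ we have $\rho>\varepsilon2^kr$, and the curve built so far has diameter at most $2^{k+2}r/\varepsilon$. Finally, all points of the compact set $\{\rho\ge\varepsilon\}$ can be joined to $x_0$ within a fixed compact subset of $\Omega$. Hence $\Omega$ is John. ∎

**(2)⇒(1).** The idea is that $(P_q)$ forces quasihyperbolic balls to grow exponentially, as a positive Cheeger constant does on a graph.

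Let $B_0=B(x_0,\rho(x_0)/2)$. By $(P_q)$ there is $C_0$ such that
$$\int_\Omega|f|^q\le C_0\int_\Omega\rho^q|\nabla f|^q\qquad\text{if }f=0\text{ on }B_0.\tag{2.1}$$
Choose an integer $N$ with $(1+1/C_0)^{N-1}>(4N)^n$, and then $\varepsilon<\min\{e^{-N},1/(2N),\rho(x_0)/4\}$. Suppose that $\Omega$ is not John. Take $x$ from Lemma 2.1 and put $r=\rho(x)$ and $U=U_\varepsilon(x)$. Then $U\cap B_0=\emptyset$.

Let $k(y)=\inf\int_\gamma ds/\rho$, the infimum being over curves from $x$ to $y$ in $\Omega$. Let $G_j=\{k<j\}$. Along a curve from $x$ with $\int ds/\rho<N$ we have $\rho>e^{-N}r>\varepsilon r$. As long as this curve stays in $U$, its length is less than $2Nr<r/\varepsilon$. It therefore never leaves $U$. Consequently
$$B(x,r/2)\subset G_1\subset G_N\subset U\cap B(x,2Nr).$$
The function $k$ is locally Lipschitz and $\rho|\nabla k|\le1$. For $1\le j<N$, apply (2.1) to $\min\{1,(j+1-k)_+\}$. This gives $|G_j|\le C_0|G_{j+1}\setminus G_j|$. Hence
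$$(1+1/C_0)^{N-1}\le|G_N|/|G_1|\le(4N)^n,$$
a contradiction.

**The other implications.** The implication (1)⇒(4) is [ADM], and (4)⇒(3) is trivial. Suppose that $(DE_p)$ and Hardy's inequality hold. As in [JKK], if $g=\operatorname{div}v$ is given by $(DE_p)$, then
$$\Big|\int(f-f_\Omega)g\Big|=\Big|\int\nabla f\cdot v\Big|\le\|\rho\nabla f\|_{p'}\|v/\rho\|_p\le C\|\rho\nabla f\|_{p'}\|g\|_p.$$
This gives $(P_{p'})$. Hardy's inequality holds on every bounded domain when $p>n$ [L], so (3)⇒(2).

**Optimality.** We use an example of the type in [BK]. Remove from the unit ball $B$ a finite $4^{-k}$-dense subset of each sphere $\{|x|=1-2^{-k}\}$. A curve from $\{|x|=1-2^{-k-1}\}$ to $0$ crosses that sphere with diameter at least $2^{-k-1}$ and $\rho\le4^{-k}$. So the resulting domain $\Omega$ is not John. For $p\le n$, points have zero $p$-capacity. Thus $W_0^{1,p}(\Omega)=W_0^{1,p}(B)$, and $(DE_p)$ holds. ∎

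In particular, the remark in [JK, §6.1] that such punctured discs satisfy $(DE_p)$ for every $p$ must be restricted to $p\le2$.

## 3. Bending an arbitrary open set

The following proposition is the main tool. Its constants do not depend on the shape of $E$.

**Proposition 3.1.** *Let $1<p<\infty$ and $\eta>0$. There are $N=N(n)$ and $\Lambda=\Lambda(n,p,\eta)$ with the following property. On every nonempty bounded open set $E\subset\mathbb R^n$ there are locally Lipschitz vector fields $u_1,\dots,u_N$ and bounded skew-symmetric matrix fields $A_1,\dots,A_N$ such that*
$$|u_i|\le\Lambda|E|^{1/n},\qquad\|Du_i-A_i\|_{L^p(E)}\le\eta|E|^{1/p},\qquad\sum_i|A_i|\ge1\ \text{ on }E.$$

The model is the Kirchhoff–Love displacement $we_n-x_n\nabla w$ of a thin plate. We need substitutes for the small coordinate $x_n$ and for its slowly varying gradient $e_n$. They come from different scales, selected by a quantitative form of Mazur's lemma.

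*Proof.* In this proof $C$ depends only on $n$ and $p$. We write
$$[f]_q=\Big(|E|^{-1}\int_E|f|^q\Big)^{1/q}.$$
Fix an integer $m\ge1$ and numbers $M\ge1$ and $0<\sigma<1/200$, to be chosen at the end. Put $J=2^m$.

We use the following standard Whitney cover of a bounded open set $U$. It is a locally finite cover by balls $B_\nu=B(x_\nu,t_\nu)$ with $t_\nu=\operatorname{dist}(x_\nu,U^c)/10$. The balls $3B_\nu$ split into $N_0(n)$ classes, each consisting of disjoint balls. There are cutoffs $\chi_\nu\in C_c^\infty(2B_\nu)$ equal to $1$ on $B_\nu$, and a partition of unity $\psi_\nu\in C_c^\infty(2B_\nu)$ on $U$. Their derivatives of order $i\le2$ are bounded by $Ct_\nu^{-i}$.

**Step 1: scales.** For $1\le j\le2J$ put $\lambda_j=\sigma^{n(2J+1-j)}$. Let $U_j$ be the union of all open balls $B$ with $|E\cap B|>\lambda_j|B|$, and let $r_j=\operatorname{dist}(\cdot,U_j^c)$. The sets $U_j$ are bounded and open, and $U_1\supset\dots\supset U_{2J}\supset E$. The weak type maximal inequality gives
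$$|U_j|\le3^n|E|/\lambda_j.\tag{3.1}$$
Any ball not contained in $U_j$ satisfies $|E\cap B|\le\lambda_j|B|$.

Let $j\ge2$, $x\in U_{j-1}$ and $r=r_{j-1}(x)$. If a ball $B$ of radius at least $r$ meets $B(x,r)$, then $3B\not\subset U_{j-1}$. Hence $|E\cap B|\le3^n\lambda_{j-1}|B|\le\lambda_j|B|$. So the balls that define $U_j$ and meet $B(x,r)$ lie in $B(x,3r)$. The maximal inequality for $E\cap B(x,3r)$ now gives
$$|U_j\cap B(x,r)|\le3^n\lambda_j^{-1}\lambda_{j-1}|B(x,3r)|=(9\sigma)^n|B(x,r)|.\tag{3.2}$$
In particular,
$$r_j\le9\sigma r_{j-1}.\tag{3.3}$$

We also claim that, for measurable $h\ge0$,
$$\int_Er_j(x)^{-n}\int_{B(x,r_j(x)/2)}h(y)\,dy\,dx\le C\lambda_j\int_{\mathbb R^n}h.\tag{3.4}$$
If $|x-y|<r_j(x)/2$, then $|x-y|<r_j(y)$ and $r_j(x)>\frac23r_j(y)$. Moreover, $|E\cap B(y,2r_j(y))|\le C\lambda_jr_j(y)^n$. So (3.4) follows from Fubini's theorem.

**Step 2: small fields with divergence close to one.** For $2\le j\le2J$ we construct $F_j\in C^\infty(E,\mathbb R^n)$ with
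$$|F_j|\le C\sigma r_{j-1},\qquad|\operatorname{div}F_j-1|\le C\sigma,\qquad[DF_j]_{2p}+[r_jD^2F_j]_{2p}\le C.\tag{3.5}$$

Take the Whitney cover of $U_{j-1}$. Put $Y_\nu=U_j\cap3B_\nu$ and $H_\nu=\nabla\Phi*1_{Y_\nu}$, where $\Phi$ is the fundamental solution of $\Delta$. On $Y_\nu$, the field $H_\nu$ is harmonic and $\operatorname{div}H_\nu=1$. By (3.2) and the Calderón–Zygmund inequality,
$$|H_\nu|\le C|Y_\nu|^{1/n}\le C\sigma t_\nu,\qquad\int_{\mathbb R^n}|DH_\nu|^{2p}\le C|Y_\nu|.$$
Set $F_j=\sum_\nu\psi_\nu H_\nu$. The first two bounds in (3.5) follow at once.

For $x\in E\cap2B_\nu$, (3.3) gives $r_j(x)\le108\sigma t_\nu\le t_\nu$. Hence $B(x,r_j(x))\subset Y_\nu$. Interior estimates for harmonic functions give
$$\big(|DH_\nu(x)|+r_j(x)|D^2H_\nu(x)|\big)^{2p}\le Cr_j(x)^{-n}\int_{B(x,r_j(x)/2)}|DH_\nu|^{2p}.$$
By (3.4) and (3.1),
$$\sum_\nu\int_{E\cap2B_\nu}\big(|DH_\nu|+r_j|D^2H_\nu|\big)^{2p}\le C\lambda_j\sum_\nu|Y_\nu|\le C\lambda_j|U_j|\le C|E|.$$
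On $E$, the product rule gives
$$|DF_j|+r_j|D^2F_j|\le C\sum_\nu1_{2B_\nu}\big(\sigma+|DH_\nu|+r_j|D^2H_\nu|\big).$$
The balls $2B_\nu$ have bounded overlap, so (3.5) follows. Its constant does not depend on $j$, $J$ or $\sigma$.

**Step 3: two groups of scales with almost the same gradient.** For a dyadic block $I\subset\{1,\dots,J\}$, let $X_I$ be the average of $DF_{2i}$ over $i\in I$. If $|I|\ge2$, let $I^-$ and $I^+$ be its lower and upper halves. The parallelogram identity telescopes to
$$\sum_{|I|\ge2}\frac{|I|}{4J}[X_{I^-}-X_{I^+}]_2^2=\frac1J\sum_{i=1}^J[DF_{2i}]_2^2-[X_{\{1,\dots,J\}}]_2^2\le C.$$
The weights $|I|/J$ sum to $m$. So some $I$ satisfies $[X_{I^-}-X_{I^+}]_2\le Cm^{-1/2}$.

Let $G^\pm$ be the average of $F_{2i}$ over $i\in I^\pm$, and put $k=2\max I^-+1$. Then $G^-$ involves only $F_j$ with $j\le k-1$, and $G^+$ only $F_j$ with $j\ge k+1$. From (3.3) and (3.5),
$$|G^+|\le C\sigma r_k,\quad[r_kD^2G^-]_p\le C\sigma,\quad[DG^\pm]_{2p}\le C,\quad|\operatorname{div}G^--1|\le C\sigma.\tag{3.6}$$
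The Cauchy–Schwarz inequality gives $[X]_p^p\le[X]_1^{1/2}[X]_{2p-1}^{p-1/2}$. Therefore
$$[DG^--DG^+]_p\le Cm^{-1/(4p)}.\tag{3.7}$$

**Step 4: bending at the intermediate scale.** Take the Whitney cover of $U_k$. For one of its $N_0$ classes $\mathcal C$ and indices $a,b\in\{1,\dots,n\}$, define on $E$
$$w=\sum_{\nu\in\mathcal C}\chi_\nu(x)(x-x_\nu)_b,\qquad g=G^+_a,\qquad\xi=\pi_M(\nabla G_a^-),\qquad u=w\xi-g\nabla w.$$
Here $\pi_M$ is the nearest point projection onto $\overline{B(0,M)}$, which is $1$-Lipschitz. We have $|w|\le Cr_k$, $|\nabla w|\le C$ and $|D^2w|\le C/r_k$.

The matrix field $A=\xi\otimes\nabla w-\nabla w\otimes\xi$ is bounded and skew-symmetric, and
$$Du-A=\nabla w\otimes(\xi-\nabla g)+wD\xi-gD^2w.$$
Since $|\xi-\nabla G_a^-|\le|DG^-|^2/M$, (3.6) and (3.7) give
$$[Du-A]_p\le C\big(M^{-1}+m^{-1/(4p)}+\sigma\big).$$
By (3.1),
$$|u|\le CMr_k\le CM|U_k|^{1/n}\le CM\sigma^{-2J}|E|^{1/n}.$$

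For small $\sigma$ we have $\operatorname{div}G^-\ge\frac12$ on $E$. Given $x\in E$, we can therefore choose $a$ with $|\xi(x)|\ge1/(2n)$. Choose $\mathcal C$ containing a ball $B_\nu\ni x$. Then $\nabla w(x)=e_b$, and
$$\sum_b|\xi\otimes e_b-e_b\otimes\xi|^2=2(n-1)|\xi|^2.$$
So the sum of $|A(x)|$ over all $N=n^2N_0$ triples $(\mathcal C,a,b)$ is at least $1/(2n)$.

To finish, multiply all fields by $2n$. Then choose $M$ and $m$ large and $\sigma$ small, depending only on $n$, $p$ and $\eta$. ∎

## 4. Proof of Theorem B

The next lemma is Maz'ya's truncation argument; compare [BCLS].

**Lemma 4.1.** *Let $1\le p<\infty$. Suppose there are $m_0>0$ and $C$ such that every locally Lipschitz $\phi\in W^{1,p}(\Omega)$ with $0\le\phi\le1$ and $m:=|\{\phi>0\}|\le m_0$ satisfies*
$$\|\phi\|_p\le Cm^{1/n}\|\nabla\phi\|_p+\tfrac14m^{1/p}.\tag{4.1}$$
*Then $W^{1,p}(\Omega)\subset L^p(\Omega)$ is compact and $(FK_p)$ holds. If $p<n$, then $(SP_p)$ holds.*

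*Proof.* For $f\ge0$ and $k\in\mathbb Z$ put
$$\phi_k=\min\{1,(2^{-k}f-1)_+\},\qquad a_k=|\{f>2^k\}|,\qquad b_k=\|\nabla f\|_{L^p(\{2^k<f\le2^{k+1}\})}.$$
First let $f\in W^{1,p}(\Omega)$ be locally Lipschitz, with $m=|\{f>0\}|\le m_0$. Applying (4.1) to $\phi_k$ gives
$$2^ka_{k+1}^{1/p}\le Cm^{1/n}b_k+\tfrac142^ka_k^{1/p}.$$
The number $X=(\sum_k2^{kp}a_k)^{1/p}$ is comparable to $\|f\|_p$. Taking $\ell^p$ norms gives $X/2\le Cm^{1/n}\|\nabla f\|_p+X/4$. Thus
$$\|f\|_p\le C|\{f\ne0\}|^{1/n}\|\nabla f\|_p.\tag{4.2}$$
This extends to every $f\in W^{1,p}(\Omega)$ with $|\{f\ne0\}|<m_0$. Indeed, take smooth $f_j\to f$ in $W^{1,p}(\Omega)$, apply (4.2) to $(|f_j|-t)_+$, and let $j\to\infty$ and then $t\to0$.

If $\|f\|_{W^{1,p}}\le1$ and $t$ is large, (4.2) and Chebyshev's inequality give $\|(|f|-t)_+\|_p\le Ct^{-p/n}$. So the functions $|f|^p$ are uniformly integrable. Together with the local Rellich theorem, this proves compactness.

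Since $\Omega$ is connected, Poincaré's inequality follows. Hence $\|f\|_p\le C_\beta\|\nabla f\|_p$ when $|\{f=0\}|\ge\beta$. This proves $(FK_p)$ in the remaining case $|\{f\ne0\}|\ge m_0$.

Now let $p<n$ and $q=np/(n-p)$. Let $f\ge0$ be bounded and vanish on at least half of $\Omega$. With $y_k=2^{kq}a_k$, inequality $(FK_p)$ for $\phi_k$ gives $y_{k+1}\le Cy_k^{p/n}b_k^p$. Summing, we get $(\sum y_k)^{1-p/n}\le C\|\nabla f\|_p^p$, so $\|f\|_q\le C\|\nabla f\|_p$. For general $f$, apply this to truncations of the positive and negative parts of $f$ minus a median. This gives $(SP_p)$. ∎

**$(K_p^w)$ implies (4.1).** Let $E=\{\phi>0\}$ and $m=|E|$, and take $u_i,A_i$ from Proposition 3.1. The field $\phi u_i$, extended by zero, belongs to $W^{1,p}(\Omega,\mathbb R^n)$. Indeed, it is the $W^{1,p}$ limit of the locally Lipschitz fields $(\phi-t)_+u_i$ as $t\to0$. We have
$$D(\phi u_i)=\phi A_i+Z_i,\qquad Z_i=\phi(Du_i-A_i)+u_i\otimes\nabla\phi,$$
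and $|e(\phi u_i)|\le|Z_i|$. So $(K_p^w)$ gives $\|\phi A_i\|_p\le C(\|Z_i\|_p+\|\phi u_i\|_p)$. Summing over $i$,
$$\|\phi\|_p\le C\big(\eta m^{1/p}+\Lambda m^{1/n}\|\nabla\phi\|_p+\Lambda m^{1/n}m^{1/p}\big),$$
with $C$ independent of $\eta$. Choose $\eta=1/(8C)$, and then $m_0$ with $C\Lambda m_0^{1/n}\le1/8$. This proves (4.1).

Lemma 4.1 now gives part (2), except for the volume bound, which is Lemma 4.2(a) below.

**Part (1).** The implication $(K_p)\Rightarrow(\widehat K_p)$ follows from
$$|A||Q|^{1/p}\le\|Du-A\|_p+\|Du\|_{L^p(Q)}.$$
The implication $(\widehat K_p)\Rightarrow(K_p^w)$ follows from Korn's inequality on $Q$.

Suppose that $(K_p^w)$ holds and $(K_p)$ fails. Then there are $u_k$ with $\|Du_k\|_p=1$ and $\|e(u_k)\|_p\to0$, such that $u_k$ and $Du_k-Du_k^T$ have mean zero. By Poincaré's inequality and the compactness just proved, a subsequence converges in $L^p$. By $(K_p^w)$ it converges in $W^{1,p}$. Its limit $u$ has $e(u)=0$, so $Du$ is a constant skew-symmetric matrix of mean zero. This contradicts $\|Du\|_p=1$.

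**Part (3).** We prove (4.1) with exponent $1$. Let $E=\{\phi>0\}$ and $0<m=|E|\le|\Omega|/2$. Apply $(DE_p)$ to $1_E-\frac m{|\Omega|-m}1_{\Omega\setminus E}$. We obtain $v\in W_0^{1,p}$ with $\operatorname{div}v=1$ on $E$ and $\int|Dv|^p\le Cm$. In particular $\int_E|Dv|\le Cm$.

For $M\ge1$ put
$$t=Mm^{1/n},\qquad Z=\{|v|>t\},\qquad h=\min\{1,|v|/t\},\qquad\tilde v=\pi_t(v).$$
Both $h$ and $\tilde v$ are bounded elements of $W_0^{1,p}(\Omega)$. Hence $h\phi$ and $\tilde v\phi$ lie in $W_0^{1,1}(\Omega)$. The Sobolev inequality in $\mathbb R^n$ gives
$$\int_Z\phi\le\int h\phi\le Cm^{1/n}\|\nabla(h\phi)\|_1\le Cm^{1/n}\|\nabla\phi\|_1+Cm/M.$$
Also $D\tilde v=Dv$ almost everywhere off $Z$, and $|D\tilde v|\le|Dv|$. Integrating by parts,
$$\int_{\Omega\setminus Z}\phi=-\int\tilde v\cdot\nabla\phi-\int_Z\phi\operatorname{div}\tilde v\le t\|\nabla\phi\|_1+C\int_Z\phi|Dv|.$$
For $L\ge1$, use $|Dv|\le L+L^{1-p}|Dv|^p$. The last two displays yield
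$$\|\phi\|_1\le C(M+L)m^{1/n}\|\nabla\phi\|_1+C(L/M+L^{1-p})m.$$
Choosing first $L$ and then $M$ large gives (4.1). Lemma 4.1 gives $(SP_1)$ and $(FK_1)$. Applying $(FK_1)$ to $|f|^q$ and using Hölder's inequality gives $(FK_q)$.

The next lemma completes Theorem B and is the main step towards Theorem C. Part (a) is the familiar passage from a Sobolev inequality to a volume bound; compare [HKT].

**Lemma 4.2.** *Assume $(FK_p)$ with $p>1$, and fix $\beta>0$. Let $V\subset\Omega$ be open with $|\Omega\setminus V|\ge\beta$, let $y\in V$, and let $T>0$.*

*(a) If $\Omega\cap\partial V$ misses $B(y,T)$, then $|V\cap B(y,T)|\ge cT^n$.*

*(b) Suppose $p\le n-s$ and $0<T_0\le T$. Assume that $\Omega\cap\partial V$ misses $B(y,T_0)$, and that $\Omega\cap\partial V\cap B(y,T)$ lies in an $(s,\delta,\kappa)$-thin set $S$ with $\delta\le cT_0$. Then $|V\cap B(y,T)|\ge cT^n$.*

*Here $c>0$ depends only on $\Omega,p,\beta$ and, in (b), on $s,\kappa$.*

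The volume bound in Theorem B is (a) with $V=\Omega\cap B(y,T)$ and $T$ small.

*Proof.* In case (a), put $T_0=T$. Let $\theta(t)=t^{-n}|V\cap B(y,t)|$. For $t\le T$, take a cutoff $\chi\in C_c^\infty(B(y,t))$ with $\chi=1$ on $B(y,t/2)$ and $|\nabla\chi|\le3/t$. Put $\psi=1$ if $t\le T_0$. Otherwise put
$$L=\tfrac12\log(t/\delta),\qquad\psi=\min\big\{1,\,L^{-1}\log_+(\operatorname{dist}(\cdot,S)/\delta)\big\}.$$
In the latter case, thinness gives
$$|B(y,t)\cap\{\psi<1\}|\le\kappa t^n(\delta/t)^{(n-s)/2}.$$
Since $p\le n-s$, summing over dyadic values of the distance to $S$ gives
$$t^p\int_{B(y,t)}|\nabla\psi|^p\le C\kappa t^nL^{-p}\sum_{\delta\le2^i\delta\le\sqrt{t\delta}}(2^i\delta/t)^{n-s-p}\le C\kappa t^nL^{1-p}.$$
Both quantities are at most $\eta t^n$, where $\eta\to0$ as $c\to0$.

The Lipschitz function $\chi\psi$ vanishes on $\Omega\cap\partial V$, so $1_V\chi\psi\in W^{1,p}(\Omega)$. Applying $(FK_p)$ to it gives
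$$\theta(t/2)\le C_1\big(\theta(t)^{1+p/n}+\eta\big),$$
and the term $\eta$ is absent when $t\le T_0$.

Choose $\theta_0>0$ with $C_1\theta_0^{p/n}\le\frac12$. Then choose $c\le\theta_0$ so small that $C_1\eta\le\theta_0/2$. If $\theta(T)\le\theta_0$, induction gives $\theta(2^{-k}T)\le\theta_0$ for all $k$. Once $2^{-k}T\le T_0$, these numbers at least halve at every step, so they tend to zero. This is impossible, because $y$ is an interior point of $V$. ∎

## 5. Proof of Theorem C

Condition (1) implies all the others by the known results. Also (3)⇒(2) and (5)⇒(4) trivially. By Theorem B, each of (2) and (4) gives $(FK_p)$ for some $p\in(1,n-s]$. We show that this implies the John condition.

**Domains with $s$-separation.** Take a curve $\gamma$ from the definition. Suppose that $R>\kappa\delta$ at some $t$, and let $V$ be the component of $y$ in $\Omega\setminus S$. Then $\Omega\cap\partial V\subset S$ and $|\Omega\setminus V|\ge|B_0|$.

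If $\delta\le cR/\kappa$, Lemma 4.2(b) with $T_0=R/\kappa$ gives $|V|\ge cT^n$ for all large $T$. This is absurd. So $R\le\kappa\delta/c$, and $\Omega$ is John.

**Definable domains.** We use two standard facts.

- Connected components of the members of a definable family form definable families. The boundary of a definable open set has dimension at most $n-1$. The points near which this boundary is not a $C^1$ hypersurface form a set of dimension at most $n-2$, depending definably on any parameters [vdD, Chapters 3, 4, 7, 9].
- For a definable family of sets of dimension at most $d$, there is $C$ such that the part of any member in any ball of radius $T$ can be covered by $C(T/t)^d$ balls of radius $t$, for all $t\le T$ [YC, Chapter 5].

Suppose that $\Omega$ is not John. For small $\varepsilon$, take $x$ from Lemma 2.1 and put
$$r=\rho(x),\quad\delta=\varepsilon r,\quad T=\frac r{2\varepsilon},\quad U=U_\varepsilon(x),\quad V=\{z:\operatorname{dist}(z,U)<\delta\}.$$
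Then $B(x,r/2)\subset V\subset\Omega$, and $\rho<3r<3\varepsilon$ on $V$. In particular, $V$ misses a fixed ball in $\Omega$.

Let $\Sigma$ be the set of points of $\partial U$ near which $\partial U$ is not a $C^1$ hypersurface. By the two facts, its closed $\delta$-neighbourhood $S$ is $(n-2,\delta,\kappa)$-thin, with $\kappa$ independent of $x$ and $\varepsilon$.

We claim that $\Omega\cap\partial V\cap B(x,T)\subset S$. Let $z$ belong to the set on the left, and choose $a\in\partial U$ with $|z-a|=\delta$. Since $|a-x|<r/\varepsilon$, we have $\rho(a)=\delta$. Choose $z'\in\partial\Omega$ with $|z'-a|=\delta$. Both $B(z,\delta)$ and $B(z',\delta)$ miss $U$ and have $a$ on their boundary.

If $a\notin\Sigma$, then near $a$ the set $U$ contains one side of a $C^1$ hypersurface. Both centres must then equal $a+\delta\nu$, where $\nu$ is the unit normal pointing away from that side. This is impossible, since $z\in\Omega$ and $z'\notin\Omega$. So $a\in\Sigma$, which proves the claim.

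For small $\varepsilon$, Lemma 4.2(b) with $T_0=r/2$ gives $|V\cap B(x,T)|\ge cT^n$. On the other hand, $V$ lies within distance $3r$ of $\partial\Omega$. The covering bound for $\partial\Omega$ therefore gives
$$|V\cap B(x,T)|\le CrT^{n-1}=2C\varepsilon T^n.$$
This is a contradiction for small $\varepsilon$. ∎

## 6. Proof of Theorem D

We attach small rooms to a cube through finely divided doors.

**Construction.** Let $\alpha=s/(n-1)$. For $k\ge1$, define $I_k\subset[\frac14,\frac34]$ as a union of $N_k$ disjoint open intervals of equal length $\eta_k\to0$.

- If $\alpha=0$, take two intervals of length $2^{-k-3}$ at the ends of $[\frac14,\frac34]$.
- If $0<\alpha<1$, take generation $k$ of the symmetric two-interval Cantor construction with ratio $2^{-1/\alpha}$.
- If $\alpha=1$, divide $[\frac14,\frac34]$ into $2k+1$ equal intervals and keep the odd-numbered ones.

Uniformly in $k$, we have $N_k\approx\eta_k^{-\alpha}$. For $\eta_k\le t\le T$, the part of $I_k$ in an interval of length $T$ is covered by $C(T/t)^\alpha$ intervals of length $t$. The uniform probability measure on $I_k$ has variance at least some $c>0$.

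Consequently, the uniform probability measure $\mu_k$ on $I_k^{n-1}\times\{0\}$ satisfies
$$\mu_k(B(z,t))\le Ct^s\qquad\text{for all }z\text{ and }t>0.\tag{6.1}$$

Choose cubes $P_k=a_k+(0,\ell_k)^{n-1}$ with disjoint closures in $(\frac14,\frac34)^{n-1}$. Put
$$Q_0=(0,1)^{n-1}\times(-1,0),\quad Q_k^+=P_k\times(0,\ell_k),\quad Q_k^-=P_k\times(-\ell_k,0),$$
$$\Gamma_k=(a_k+\ell_kI_k^{n-1})\times\{0\},\qquad\Omega=Q_0\cup\bigcup_k(Q_k^+\cup\Gamma_k).$$
Let $x_0$ and $y_k$ be the centres of $Q_0$ and $Q_k^+$. A curve from $y_k$ to $x_0$ meets $\Gamma_k$. There it has diameter at least $\ell_k/2$, while $\rho\le\eta_k\ell_k$. So $\Omega$ is not John.

**The $s$-separation property.** Take any ball $B_0\subset Q_0$. Join each $x\in Q_0$ to $x_0$ by a segment. Along it, $R\le C\delta$.

For $x\in Q_k^+\cup\Gamma_k$, use the polygon $x\to y_k\to z_k\to x_0$, where $z_k$ is the centre of a component of $\Gamma_k$. On the first segment, $R\le C\delta$ again. At a point $z$ of the other two segments,
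$$\delta=\rho(z)\ge c(\eta_k\ell_k+|z-z_k|),\qquad R\le C(\ell_k+|z-z_k|).$$
If $R>\kappa\delta$ with $\kappa$ large, it follows that $R\le C\ell_k$. Take $y=y_k$ and $S=\overline{\Gamma_k}$. By the covering property of $I_k$ and the bound $\delta\ge c\eta_k\ell_k$, the set $S$ is $(s,\delta,C)$-thin. Also $\operatorname{dist}(y,S)\ge\ell_k/2$, and the component of $y$ in $\Omega\setminus S$ is $Q_k^+$. This verifies the definition.

**Korn's inequality for $p>n-s$.** First rescale $Q_k^\pm$ to unit cubes $Q^\pm$. By (6.1) and Fubini's theorem,
$$\|\mu_k(B(\cdot,t))\|_{L^{p'}(\mathbb R^n)}\le Ct^{s/p+n/p'}.$$
A dyadic decomposition of the kernel then gives
$$\Big\|\int|z-\cdot|^{1-n}\,d\mu_k(z)\Big\|_{L^{p'}(Q^\pm)}\le C\sum_{j\ge0}2^{-j(1-(n-s)/p)}\le C.$$
Let $g\in W^{1,p}(Q^\pm)$ be smooth up to the door. At each point $z$ of the door, the usual potential estimate on a convex set gives
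$$|g(z)|\le C\int_{Q^\pm}(|g(y)|+|Dg(y)|)\,|z-y|^{1-n}\,dy.$$
Hence, uniformly in $k$,
$$\int|g|\,d\mu_k\le C\|g\|_{W^{1,p}(Q^\pm)}.\tag{6.2}$$

By density, it suffices to prove $(K_p)$ for smooth $u\in W^{1,p}(\Omega,\mathbb R^n)$. Korn's inequality on a cube gives skew-symmetric $A^\pm$ and vectors $b^\pm$ with
$$\|u-b^\pm-A^\pm x\|_{W^{1,p}(Q^\pm)}\le C\|e(u)\|_{L^p(Q^\pm)}.$$
Put $A=A^+-A^-$ and $b=b^+-b^-$. Since $u$ is continuous across the door, (6.2) gives
$$\int|b+Ax|\,d\mu_k\le C\|e(u)\|_{L^p(Q^+\cup Q^-)}.$$
For $i<n$, the product structure and symmetry of $\mu_k$ give
$$\int(b+Ax)(x_i-\tfrac12)\,d\mu_k=\operatorname{Var}(x_i)\,Ae_i.$$
This controls the first $n-1$ columns of $A$, and hence all of $A$ by skew-symmetry. Scaling back, we obtain skew-symmetric matrices $A_k$ with
$$\|Du-A_k\|_{L^p(Q_k^+\cup Q_k^-)}\le C\|e(u)\|_{L^p(Q_k^+\cup Q_k^-)}.$$

Let $A_0$ be given by Korn's inequality on $Q_0$. Comparing $A_k$ with $A_0$ on $Q_k^-$, we get
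$$\|Du-A_0\|_{L^p(Q_k^+)}\le C\|e(u)\|_{L^p(Q_k^+\cup Q_k^-)}+\|Du-A_0\|_{L^p(Q_k^-)}.$$
The cubes $Q_k^-$ are disjoint subsets of $Q_0$. Summing $p$-th powers proves $(K_p)$.

**Failure of the other conditions.** If $s<n-1$, Theorem C shows that $(K_p)$ fails for $p\le n-s$ and that every $(DE_p)$ fails.

Let $s=n-1$ and $h=\eta_k\ell_k$. If $z\in\Gamma_k$, then $z+he_1\notin\Omega$. For $v\in C_c^\infty(\Omega,\mathbb R^n)$, integrate $Dv$ along the path
$$z\to z+\tfrac h2(e_1+e_n)\to z+he_1.$$
Together with the divergence theorem, this gives
$$\Big|\int_{Q_k^+}\operatorname{div}v\Big|\le\int_{\Gamma_k}|v|\le C\int_{P_k\times(0,h)}|Dv|\le C(\eta_k\ell_k^n)^{1/p'}\|Dv\|_p.$$
The outer inequality extends to $W_0^{1,p}(\Omega,\mathbb R^n)$. If $(DE_p)$ held, we could apply it to the solution of $\operatorname{div}v=1_{Q_k^+}-1_{Q_k^-}$. We would get $\ell_k^n\le C\eta_k^{1/p'}\ell_k^n$ for all $k$, which contradicts $\eta_k\to0$. ∎
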